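\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{bm}
\numberwithin{equation}{section}

\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\Z}{\mathbb{Z}_+}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\clv}{\mathcal{V}}
\newcommand{\z}{\bm{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
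\newcommand{\NI}{\noindent}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tl}{tl}

\begin{document}

\title[Dilations for tuples that split over two blocks]{Isometric dilations and von Neumann inequality for tuples that split over two blocks of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barik, Das, Haria and Sarkar dilated an $n$-tuple of commuting contractions to commuting isometries when two of its $(n-1)$-subtuples are Szeg\H{o} positive and one of these is pure. We prove a dilation theorem that requires neither a Szeg\H{o} positive $(n-1)$-subtuple nor purity. It is enough that, for each of two complementary blocks of variables, the identity is a sum of operators, each Brehmer positive in all variables but one from that block. For pure tuples the dilation is explicit, and in finite rank it gives a von Neumann inequality on a determinantal hypersurface. We then prove a converse: a family of positivity conditions of this type forces a dilation only if it contains our hypothesis. Finally, Brehmer positivity of a prescribed family of proper subtuples implies the von Neumann inequality if and only if two of the subtuples have length $n-1$.
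\end{abstract}

\maketitle

\section{Introduction}

This paper is about isometric dilations of commuting contractions, and about how much positivity is needed to guarantee them. For a Hilbert space $\clh$, let $\T^n(\clh)$ be the set of $n$-tuples $T=(T_1,\ldots,T_n)$ of commuting contractions on $\clh$. Three properties of such a tuple concern us.

\medskip

\NI\textsf{Property 1 (Isometric dilation):} There are commuting isometries $V_1,\ldots,V_n$ on a Hilbert space $\clk$ and an isometry $\Pi:\clh\to\clk$ with $\Pi T_l^*=V_l^*\Pi$ for every $l$.

\medskip

\NI\textsf{Property 2 (von Neumann inequality):} Every polynomial $p$ satisfies $\|p(T)\|\le\sup_{\D^n}|p|$.

\medskip

\NI\textsf{Property 3 (Inequality on a variety):} The supremum in Property 2 may be taken over the points of $\overline{\D}^n$ that lie on a proper algebraic variety depending only on $T$.

\medskip

The first property implies the second, and it always holds when $n\le2$, by the theorems of Sz.-Nagy \cite{NF} and Ando \cite{An}. For $n\ge3$ both can fail \cite{Par,V,CD}. A recent preprint \cite{Const} announces that, for triples, Property 2 fails even with a constant on the right side.

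The known sufficient conditions are mostly positivity conditions. To state them, put $[n]=\{1,\ldots,n\}$ and $\hat\imath=[n]\setminus\{i\}$, and define maps on $\clb(\clh)$ by
\[
C_l(X)=T_lXT_l^*,\qquad \Delta_F=\prod_{l\in F}(\mathrm{id}-C_l)\qquad(F\subseteq[n]).
\]
We call $G\in\clb(\clh)$ \textit{$F$-positive} if $\Delta_E(G)\ge0$ for all $E\subseteq F$, the empty set included. The subtuple $(T_l)_{l\in F}$ is \textit{Szeg\H{o} positive} if $\Delta_F(I)\ge0$, and \textit{Brehmer positive} if $I$ is $F$-positive. We write $\hat T_i=(T_l)_{l\ne i}$.

Brehmer positive tuples have Property 1 \cite{Br}. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{VV} found that, for strict contractions, Szeg\H{o} positivity of two subtuples $\hat T_p$ and $\hat T_q$ is enough. Barik, Das, Haria and Sarkar \cite{BDHS} replaced strictness by purity of $\hat T_p$. They built an explicit dilation for the resulting class $\T^n_{p,q}(\clh)$, and obtained Property 3 in finite rank. Their theorem has since been extended in two directions. Barik and Das \cite{BD} removed purity by assuming that $\hat T_p$ and $\hat T_q$ are Brehmer positive. Barik, Das and Sarkar \cite{BDS} kept one pure Szeg\H{o} positive subtuple and replaced the other by the commutant lifting condition of Ball, Li, Timotin and Trent \cite{BLTT}. In all these results at least one $(n-1)$-subtuple is Szeg\H{o} positive. For dilation criteria of a different kind, see \cite{PS,DP}.

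We remove this requirement. For a non-empty $S\subseteq[n]$, say that $T$ \textit{splits over $S$} if
\[
I=\sum_{i\in S}G_i,\qquad\text{where each $G_i$ is $\hat\imath$-positive}.
\]
Thus $T$ splits over $\{p\}$ exactly when $\hat T_p$ is Brehmer positive. For a non-empty proper subset $S$, let $\T^n_S(\clh)$ consist of the tuples in $\T^n(\clh)$ that split over both $S$ and $S^c=[n]\setminus S$.

\begin{mainthm}\label{A}
Every $T\in\T^n_S(\clh)$ has an isometric dilation.
\end{mainthm}

The classes of \cite{VV,BDHS,BD,BDS} all fall under the case $|S|=1$. When $2\le|S|\le n-2$, the theorem covers tuples none of whose $(n-1)$-subtuples is Szeg\H{o} positive. If $\hat T_i$ is pure for each $i\in S$, which for $S=\{p\}$ is the purity assumption of \cite{BDHS}, then the dilation is explicit (Theorem \ref{explicit}) and gives Property 3 in finite rank (Theorem \ref{variety}).

One may now hope to go further, by using shorter subtuples, overlapping blocks, or many such hypotheses at once. We show that this is impossible. By a \textit{positivity condition} we mean a non-empty collection $\clu$ of subsets of $[n]$. A tuple \textit{satisfies} $\clu$ if $I=\sum_{F\in\clu}G_F$ with each $G_F$ being $F$-positive.

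\begin{mainthm}\label{B}
Let $n\ge3$ and let $\mathfrak F$ be any set of positivity conditions. The following are equivalent.
\begin{enumerate}
\item[(i)] Every $n$-tuple of commuting contractions that satisfies all members of $\mathfrak F$ has an isometric dilation.
\item[(ii)] There are $\clu,\clv\in\mathfrak F$, possibly equal, and a non-empty proper subset $S$ of $[n]$, such that each member of $\clu$ contains $\hat\imath$ for some $i\in S$, and each member of $\clv$ contains $\hat\jmath$ for some $j\in S^c$.
\end{enumerate}
\end{mainthm}

For hypotheses on subtuples, as in \cite{VV,BDHS,BD}, the same line is drawn by the scalar von Neumann inequality.

\begin{mainthm}\label{C}
Let $n\ge3$ and let $\cla$ be a collection of subsets of $[n]$. Consider the $n$-tuples of commuting contractions for which $(T_l)_{l\in F}$ is Brehmer positive for every $F\in\cla$. The following are equivalent.
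\begin{enumerate}
\item[(i)] All these tuples have isometric dilations.
\item[(ii)] All these tuples satisfy the von Neumann inequality.
\item[(iii)] $\cla$ contains $[n]$, or two distinct sets with $n-1$ elements.
\end{enumerate}
\end{mainthm}

In Theorem \ref{C}, the implication (iii)$\Rightarrow$(i) is due to \cite{Br,BD}, and the new part is (ii)$\Rightarrow$(iii). The counterexamples behind Theorems \ref{B} and \ref{C} are nilpotent matrices, so adding purity or finite dimensionality changes neither statement.

Several ideas used here come from earlier work. Knese \cite{K} refined the kernel decomposition of \cite{VV} by splitting the Pick kernel of a Schur function according to an arbitrary partition of the variables into two sets. This suggested the class $\T^n_S(\clh)$, and for strict contractions in this class Property 2 can also be deduced from his theorem and \eqref{defect} below. Our unitary $U$ comes from the lurking isometry argument, as in \cite{BLTT,BDHS,BDS}. The lattice that we use for bookkeeping is that of conservative multidimensional linear systems \cite{BSV}, with the directions in one block reversed. Families of Brehmer conditions were studied by Dritschel \cite{Dr} under the name of preorderings.

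Section 2 compares the classes and introduces the model isometries. Section 3 proves Theorem \ref{A}, and Section 4 treats finite rank tuples. Sections 5 and 6 contain the counterexamples and the proofs of Theorems \ref{B} and \ref{C}.

\section{Definitions and Examples}

\subsection{Notation and standard facts}

We write $\e_1,\ldots,\e_n$ for the standard basis of $\mathbb Z^n$ and $\le$ for the coordinatewise order. The set of multi-indices in $\Z^n$ that vanish outside $F$ is denoted by $\Z^F$. Integrals over tori are taken with respect to normalized Haar measure unless another measure is named. A contraction $X$ is \textit{pure} if $X^{*M}\to0$ strongly, and a tuple is pure if all its entries are.

We use two classical facts from \cite[Chapter I]{NF}. First, commuting isometries extend to commuting unitaries. Second, by Naimark's theorem, a positive definite function $K:\mathbb Z^n\to\clb(\clh)$ with $K(0)=I$ has the form $K(\gamma)=P_\clh Z^\gamma|_\clh$ for a tuple $Z$ of commuting unitaries on a space containing $\clh$.

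\subsection{Positive operators and splittings}

For $P\ge0$, put
\[
\Sigma_F(P)=\sum_{\alpha\in\Z^F}T^\alpha PT^{*\alpha}
\]
whenever the series converges strongly.

\begin{lemma}\label{basic}
Let $T\in\T^n(\clh)$ and $F\subseteq[n]$.
\begin{enumerate}
\item[(a)] If $G$ is $F$-positive, then $\Sigma_F(\Delta_F(G))$ converges and is at most $G$.
\item[(b)] If $P\ge0$ and $\Sigma_F(P)$ converges, then $\Sigma_F(P)$ is $F$-positive.
\item[(c)] If $T_l$ is pure for all $l\in F$ and $\Delta_F(G)\ge0$, then $G=\Sigma_F(\Delta_F(G))$. In particular, $G$ is $F$-positive.
\item[(d)] If $G$ is $F$-positive for $T$, then it is $F$-positive for $rT$, $0<r<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\in E$ we have
\[
\sum_{k=0}^{M-1}C_l^k\Delta_E(G)=\Delta_{E\setminus\{l\}}(G)-C_l^M\Delta_{E\setminus\{l\}}(G).
\]
Summing over one variable at a time and discarding the subtracted terms gives (a). The partial sum of $\Sigma_F(\Delta_F(G))$ over $0\le\alpha_l<M$ equals $\prod_{l\in F}(\mathrm{id}-C_l^M)(G)$. Under the hypothesis of (c) this tends strongly to $G$. Part (b) follows from $\Delta_E\Sigma_F(P)=\Sigma_{F\setminus E}(P)$ for $E\subseteq F$. For (d), write $\mathrm{id}-r^2C_l=(1-r^2)\mathrm{id}+r^2(\mathrm{id}-C_l)$ and expand the products.
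\end{proof}

The definitions of $F$-positivity and of splitting make sense for arbitrary commuting operators, and the next lemma holds in that generality.

\begin{lemma}\label{criterion}
If $T$ splits over $S$, then the positive operators $P_i=\Delta_{\hat\imath}(G_i)$ satisfy
\begin{equation}\label{defect}
\Delta_{[n]}(I)=\sum_{i\in S}(P_i-T_iP_iT_i^*).
\end{equation}
Conversely, if every $T_l$ has spectral radius less than $1$ and \eqref{defect} holds for some positive operators $P_i$, then $T$ splits over $S$.
\end{lemma}

\begin{proof}
For the first part, apply $\Delta_{[n]}$ to $I=\sum_{i\in S}G_i$. For the converse, each $\mathrm{id}-C_l$ has the positive inverse $\sum_{k\ge0}C_l^k$. So $G_i=\Delta_{\hat\imath}^{-1}(P_i)$ is $\hat\imath$-positive, and applying $\Delta_{[n]}^{-1}$ to \eqref{defect} gives $I=\sum_{i\in S}G_i$.
\end{proof}

\subsection{Commuting tuples in $\T^n_S(\clh)$}

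For $T\in\T^n_S(\clh)$, the two splittings provide one operator $G_l$ for each $l\in[n]$, and
\begin{equation}\label{two}
I=\sum_{i\in S}G_i=\sum_{j\in S^c}G_j.
\end{equation}
We first locate the earlier classes, and then give tuples outside all of them.

\medskip

\NI\textsf{Example 1:} If $\hat T_p$ and $\hat T_q$ are Brehmer positive, as in \cite{BD}, take $S=\{p\}$, $G_p=G_q=I$, and $G_l=0$ otherwise. For $n=2$ this covers every pair of commuting contractions.

\medskip

\NI\textsf{Example 2:} Let $T\in\T^n_{p,q}(\clh)$, so that $\hat T_p$ and $\hat T_q$ are Szeg\H{o} positive and $\hat T_p$ is pure. By Lemma \ref{basic}(c), $I$ is $\hat p$-positive and $I-T_pT_p^*$ is $([n]\setminus\{p,q\})$-positive. Together these show that $I$ is $\hat q$-positive, so Example 1 applies.

\medskip

\NI\textsf{Example 3:} The class $\clp_n(\clh)$ of \cite{BDS} consists of the tuples for which $\hat T_n$ is pure and Szeg\H{o} positive and
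\[
I-T_nT_n^*=\sum_{j<n}X_j,\qquad X_j\ge0,\qquad \Delta_{[n-1]\setminus\{j\}}(X_j)\ge0.
\]
By Lemma \ref{basic}(c), $G_n=I$ is $\hat n$-positive and $X_j$ is $([n-1]\setminus\{j\})$-positive. The series $G_j=\sum_{k\ge0}C_n^k(X_j)$ converge, they are $\hat\jmath$-positive, and their sum is $I-G_\infty$, where $G_\infty=\lim_M C_n^M(I)$. The operator $G_\infty$ is $\hat n$-positive and fixed by $C_n$, hence $[n]$-positive. Adding it to $G_1$, we get $T\in\T^n_{\{n\}}(\clh)$.

\medskip

\NI\textsf{Example 4:} Let $2\le|S|\le n-2$. Take an orthonormal basis $\{\xi_X\}$ indexed by the sets $X$ contained in $S$ or in $S^c$, with the single identification $\xi_S=\xi_{S^c}$. Put $T_l\xi_X=\xi_{X\cup\{l\}}$ if $l\notin X$ and $X\cup\{l\}$ lies in one of the two blocks, and $T_l\xi_X=0$ otherwise. These are commuting nilpotent partial isometries. If $R_X$ is the projection onto $\mathbb C\xi_X$, then inclusion and exclusion gives
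\[
\Delta_{[n]}(I)=R_\emptyset-R_S,\qquad \langle\Delta_{\hat l}(I)\xi_S,\xi_S\rangle=1-1-1=-1\quad(l\in[n]).
\]
Telescoping $R_\emptyset-R_S$ along a maximal chain of subsets of $S$, or of $S^c$, gives \eqref{defect} for both blocks. So $T\in\T^n_S(\clh)$, although no $\hat T_l$ is Szeg\H{o} positive. Complementation within each block shows that $T^*$ is unitarily equivalent to $T$. Hence neither $T$ nor $T^*$ is covered by Examples 1--3, in any ordering of the variables. For $n=4$ these are $6\times6$ matrices.

\subsection{The model isometries}\label{model}

Fix a non-empty proper subset $S$ of $[n]$. Put $\varepsilon_l=1$ for $l\in S$ and $\varepsilon_l=-1$ for $l\in S^c$. Let $U$ be a unitary on a Hilbert space $\cle=\cle_1\oplus\cdots\oplus\cle_n$, and let $Q_l$ be the projection onto $\cle_l$. For $\zeta\in\Tor^n$ define
\[
Q(\zeta)=\sum_{l=1}^n\zeta_lQ_l,\qquad W(\zeta)=U^*Q(\zeta)^*,\qquad \Phi_l(\zeta)=\big(\zeta_lW(\zeta)\big)^{\varepsilon_l}.
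\]
The $\Phi_l$ are commuting unitary-valued trigonometric polynomials, and they are unchanged when $\zeta$ is multiplied by a unimodular scalar. Let $\cll$ be the space of functions in $L^2_\cle(\Tor^n)$ with the same invariance. It is a copy of $L^2_\cle(\Tor^{n-1})$ and contains $\cle$ as the constant functions. The multiplication operators $Z_l=M_{\Phi_l}$ are commuting unitaries on $\cll$.

To describe the subspace on which the dilation acts, we make $\mathbb Z^n$ into a directed graph. For $l\in[n]$ and $\alpha\in\mathbb Z^n$, the \textit{edge} $e=(l,\alpha)$, of \textit{type} $l$, joins $\alpha-\e_l$ and $\alpha$. It is directed so that its head and tail satisfy $\hd(e)-\tl(e)=\varepsilon_l\e_l$. We write $\alpha\preceq\beta$ if $\varepsilon_l(\beta_l-\alpha_l)\ge0$ for all $l$. To an edge $e$ of type $l$ we attach the isometry
\[
J_e:\cle_l\to\cll,\qquad J_e\eta=Z^{\hd(e)}\eta.
\]
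Two edges are called \textit{orthogonal} if their isometries have orthogonal ranges.

\begin{lemma}\label{edges}
\begin{enumerate}
\item[(a)] Distinct edges $e,e'$ are orthogonal unless $\hd(e')\preceq\tl(e)$ or $\hd(e)\preceq\tl(e')$.
\item[(b)] Let $v\in\mathbb Z^n$, and let $e_l^-$ and $e_l^+$ be the edges of type $l$ with head $v$ and with tail $v$, respectively. Then
\[
\sum_lJ_{e_l^-}Q_l\eta=\sum_lJ_{e_l^+}Q_lU\eta\qquad(\eta\in\cle).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e,e'$ have types $l,l'$. Put $\gamma_k=\varepsilon_k(\hd(e)-\hd(e'))_k$ and $s=\sum_k\gamma_k$. By symmetry we may assume $s\ge0$. For $\eta\in\cle_l$ and $\eta'\in\cle_{l'}$,
\[
\langle J_e\eta,J_{e'}\eta'\rangle=\int_{\Tor^n}\zeta^\gamma\langle W(\zeta)^s\eta,\eta'\rangle\,d\zeta.
\]
If $s=0$, this vanishes unless $\gamma=0$ and $l=l'$, that is, unless $e=e'$. If $s\ge1$, then $W(\zeta)^s\eta=\bar\zeta_lW(\zeta)^{s-1}U^*\eta$ is $\bar\zeta_l$ times a polynomial in $\bar\zeta$. So the integral vanishes unless $\gamma\ge\e_l$, which says that $\hd(e')\preceq\tl(e)$.

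(b) The left side is $Z^v\eta$. The right side is $Z^v$ applied to the function $\sum_l\zeta_lW(\zeta)Q_lU\eta=W(\zeta)Q(\zeta)U\eta=\eta$.
\end{proof}

A \textit{box} is a product of $n$ intervals of integers, bounded or not. An edge \textit{enters} a box $B$ if only its head lies in $B$, and \textit{leaves} $B$ if only its tail does. If $\alpha\preceq\beta\preceq\gamma$ and $\alpha,\gamma\in B$, then $\beta\in B$. Since $\tl(e)\preceq\hd(e)$ for every edge, Lemma \ref{edges}(a) has the following consequence.

\begin{lemma}\label{boxes}
The edges entering a box are mutually orthogonal, and so are the edges leaving it.
\end{lemma}

Finally, put
\[
\clk=\bigvee\{\ran J_{(l,\alpha)}:l\in[n],\ \alpha\in\Z^n\}.
\]
Since $Z_kJ_{(l,\alpha)}=J_{(l,\alpha+\e_k)}$, the restrictions $V_k=Z_k|_\clk$ are commuting isometries on $\clk$. We call them the \textit{model isometries} of $U$.

\section{Dilations for tuples in $\T^n_S(\clh)$}

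Let $T\in\T^n_S(\clh)$, fix operators $G_l$ as in \eqref{two}, and put
\[
D_l=\Delta_{\hat l}(G_l)^{1/2}\qquad(l\in[n]).
\]
Comparing \eqref{defect} for $S$ and for $S^c$, we obtain, for all $h\in\clh$,
\[
\sum_{i\in S}\|D_ih\|^2+\sum_{j\in S^c}\|D_jT_j^*h\|^2=\sum_{i\in S}\|D_iT_i^*h\|^2+\sum_{j\in S^c}\|D_jh\|^2.
\]
Hence there are spaces $\cle_l\supseteq\overline{\ran}\,D_l$ and a unitary $U$ on $\cle=\bigoplus_l\cle_l$ with
\begin{equation}\label{U}
U\big((D_ih)_{i\in S},(D_jT_j^*h)_{j\in S^c}\big)=\big((D_iT_i^*h)_{i\in S},(D_jh)_{j\in S^c}\big).
\end{equation}
If all the $D_l$ have finite rank, we take $\cle_l=\ran D_l$. Otherwise the isometry defined by \eqref{U} extends to a unitary once a space of sufficiently large infinite dimension is added to one of the spaces $\overline{\ran}\,D_l$.

\begin{thm}\label{explicit}
Let $T\in\T^n_S(\clh)$, and suppose that $\hat T_i$ is pure for each $i\in S$. Let $V_1,\ldots,V_n$ on $\clk$ be the model isometries of a unitary $U$ satisfying \eqref{U}. Then
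\[
\Pi h=\sum_{i\in S}\ \sum_{\alpha\in\Z^n,\ \alpha_i=0}Z^\alpha D_iT^{*\alpha}h
\]
defines an isometry $\Pi:\clh\to\clk$, and $\Pi T_k^*=V_k^*\Pi$ for all $k\in[n]$.
\end{thm}

\begin{proof}
Fix $h\in\clh$. For an edge $e=(l,\alpha)$ with $\alpha\in\Z^n$, put $x_e=D_lT^{*\alpha}h\in\cle_l$. The edges entering the box $\Z^n$ are the $(i,\alpha)$ with $i\in S$, $\alpha\in\Z^n$ and $\alpha_i=0$. Call this set of edges $\mathcal I$. Then $\Pi h=\sum_{e\in\mathcal I}J_ex_e$. The terms are orthogonal by Lemma \ref{boxes}, so Lemma \ref{basic}(c) gives
\[
\|\Pi h\|^2=\sum_{i\in S}\langle\Sigma_{\hat\imath}(D_i^2)h,h\rangle=\sum_{i\in S}\langle G_ih,h\rangle=\|h\|^2.
\]

Let $v\in\Z^n$. The edges with head $v$ are $(i,v)$ and $(j,v+\e_j)$, and those with tail $v$ are $(i,v+\e_i)$ and $(j,v)$, where $i\in S$ and $j\in S^c$. So \eqref{U}, applied to $T^{*v}h$, and Lemma \ref{edges}(b) show that
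\[
\sum_{\hd(e)=v}J_ex_e=\sum_{\tl(e)=v}J_ex_e.
\]
Add these identities over all $v$ in a finite box $B\subseteq\Z^n$. The edges with both ends in $B$ cancel, and we are left with
\begin{equation}\label{flux}
\sum_{e\text{ enters }B}J_ex_e=\sum_{e\text{ leaves }B}J_ex_e.
\end{equation}

We claim that
\begin{equation}\label{claim}
J_{e'}^*\Pi h=x_{e'}\qquad\text{for every }e'=(l,\beta)\text{ with }\beta\in\Z^n.
\end{equation}
For $e'\in\mathcal I$ this follows from orthogonality. Otherwise $v=\tl(e')$ lies in $\Z^n$. For $M>\max_jv_j$, consider the box
\[
B_M=\{\alpha: 0\le\alpha_i\le v_i\ (i\in S),\ \ v_j\le\alpha_j<M\ (j\in S^c)\}.
\]
The edge $e'$ leaves $B_M$. So, by Lemma \ref{boxes}, $J_{e'}^*$ maps the right side of \eqref{flux} for this box to $x_{e'}$. An edge entering $B_M$ either belongs to $\mathcal I$ or has the form $(j,\alpha)$ with $j\in S^c$ and $\alpha_j=M$. Therefore
\begin{equation}\label{approx}
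x_{e'}=J_{e'}^*\sum_{e\in\mathcal I,\ \hd(e)\in B_M}J_ex_e+J_{e'}^*y_M,
\end{equation}
where $y_M$ is the sum of the $J_ex_e$ over the edges of the second kind. By Lemmas \ref{boxes} and \ref{basic}(a), and since $G_j\le I$,
\[
\|y_M\|^2\le\sum_{j\in S^c}\langle\Sigma_{\hat\jmath}(D_j^2)T_j^{*M}h,T_j^{*M}h\rangle\le\sum_{j\in S^c}\|T_j^{*M}h\|^2.
\]
This tends to $0$, because each $T_j$ with $j\in S^c$ is pure. The boxes $B_M$ increase to $\{\alpha\in\Z^n:\alpha\preceq v\}$, so \eqref{approx} yields
\[
x_{e'}=J_{e'}^*\sum_{e\in\mathcal I,\ \hd(e)\preceq v}J_ex_e.
\]
Every remaining $e\in\mathcal I$ is orthogonal to $e'$ by Lemma \ref{edges}(a). Indeed, $\hd(e)\not\preceq\tl(e')$ for such an edge, while $\hd(e')\preceq\tl(e)$ would give $v\preceq\tl(e)\preceq\hd(e)$ and force $\tl(e)\in\Z^n$. This proves \eqref{claim}.

Now apply \eqref{claim} to $h$ and to $T_k^*h$. For $l\in[n]$ and $\beta\in\Z^n$,
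\[
J_{(l,\beta)}^*V_k^*\Pi h=J_{(l,\beta+\e_k)}^*\Pi h=D_lT^{*\beta}T_k^*h=J_{(l,\beta)}^*\Pi T_k^*h.
\]
The ranges of these $J_{(l,\beta)}$ span $\clk$, and hence $V_k^*\Pi h=\Pi T_k^*h$.
\end{proof}

The purity assumption is removed by a limit.

\begin{proof}[Proof of Theorem \ref{A}]
For $0<r<1$, the tuple $rT$ is pure, and it lies in $\T^n_S(\clh)$ by Lemma \ref{basic}(d). Let $\Pi_r$ and $Z_{(r)}$ be the isometry and the unitary tuple that Theorem \ref{explicit} provides for $rT$. The function $K_r(\gamma)=\Pi_r^*Z_{(r)}^\gamma\Pi_r$ is positive definite on $\mathbb Z^n$, its values are contractions, and $K_r(\alpha)=(rT)^\alpha$ for $\alpha\in\Z^n$. By compactness, $K_r$ has a pointwise weak operator cluster point $K$ as $r\to1$. This function is positive definite, and $K(\alpha)=T^\alpha$ for $\alpha\in\Z^n$.

Naimark's theorem gives commuting unitaries $Z$ with $T^\alpha=P_\clh Z^\alpha|_\clh$ for $\alpha\in\Z^n$. Let $V_k$ be the restriction of $Z_k$ to $\bigvee_{\alpha\in\Z^n}Z^\alpha\clh$. For $h,h'\in\clh$ and $\alpha\in\Z^n$,
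\[
\langle V_k^*h,V^\alpha h'\rangle=\langle h,T_kT^\alpha h'\rangle=\langle T_k^*h,V^\alpha h'\rangle.
\]
Thus $V_k^*h=T_k^*h$, as required.
\end{proof}

Among pure tuples, the model describes the class exactly.

\begin{propn}\label{converse}
Let $V$ on $\clk$ be the model isometries of an arbitrary unitary $U$. Let $\clq\subseteq\clk$ be a closed subspace invariant under every $V_l^*$. If the tuple $T_l=P_\clq V_l|_\clq$ is pure, then $T\in\T^n_S(\clq)$.
\end{propn}

\begin{proof}
Put $P_l=P_\clq J_{(l,0)}J_{(l,0)}^*|_\clq$. Then $\langle T^\alpha P_lT^{*\alpha}h,h\rangle=\|J_{(l,\alpha)}^*h\|^2$ for $h\in\clq$ and $\alpha\in\Z^n$. For fixed $l$, the edges $(l,\alpha)$ with $\alpha\in\Z^n$ and $\alpha_l=0$ all enter $\Z^n$ or all leave it. So $G_l=\Sigma_{\hat l}(P_l)$ converges and is at most $I$. It is $\hat l$-positive by Lemma \ref{basic}(b).

Let $\clk_M$ be the closed span of the spaces $\ran J_e$, where $e$ has an end in the box $B=[0,M-1]^n$. These spaces increase and have dense union in $\clk$. By Lemma \ref{edges}(b), the edges with head $v$ span the same space as the edges with tail $v$. Induction along $\preceq$ shows that $\clk_M$ is the orthogonal sum of the spaces $\ran J_e$ over the edges entering $B$. Hence
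\[
\|h\|^2=\lim_{M\to\infty}\sum_{e\text{ enters }B}\|J_e^*h\|^2\qquad(h\in\clq).
\]
The entering edges of type $j\in S^c$ contribute at most $\|T_j^{*M}h\|^2$, which tends to $0$. Those of type $i\in S$ contribute $\langle G_ih,h\rangle$ in the limit. So $I=\sum_{i\in S}G_i$. The same argument with the edges leaving $B$ gives $I=\sum_{j\in S^c}G_j$.
\end{proof}

\NI\textsf{Remark 1:} Theorem \ref{explicit} applies to all of $\T^n_{p,q}(\clh)$ and $\clp_n(\clh)$, with no restriction on ranks. In the first case we may take $\cle=\cle_p\oplus\cle_q$. With $w=\zeta_p\bar\zeta_q$ we then have
\[
\Phi_p=U^*(Q_p+wQ_q),\qquad \Phi_q=(wQ_p+Q_q)U.
\]
This is a Berger--Coburn--Lebow pair \cite{BCL}, as in the main theorem of \cite{BDHS}.

\section{von Neumann inequality for finite rank tuples in $\T^n_S(\clh)$}

We say that $T\in\T^n_S(\clh)$ has \textit{finite rank} if the operators $G_l$ can be chosen so that every $D_l$ has finite rank. Then $U$ is a unitary matrix, and we can form the polynomial
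\[
q(\z)=\det\Big[\Big(\sum_{i\in S}Q_i+\sum_{j\in S^c}z_jQ_j\Big)-\Big(\sum_{i\in S}z_iQ_i+\sum_{j\in S^c}Q_j\Big)U\Big].
\]
Its degree in $z_l$ is at most $\rank D_l$.

\begin{thm}\label{variety}
Let $T\in\T^n_S(\clh)$ have finite rank, and suppose that $\hat T_i$ is pure for each $i\in S$. Then every polynomial $p$, with scalar or matrix coefficients, satisfies
\[
\|p(T)\|\le\sup\{\|p(\z)\|:\z\in\Tor^n,\ q(\z)=0\}.
\]
Moreover, $q(\z)\ne0$ whenever the coordinates in one of the two blocks all have modulus less than $1$ and those in the other block all have modulus greater than $1$.
\end{thm}

\begin{proof}
By Theorem \ref{explicit}, $p(T)$ is a compression of $p(Z)$. So its norm is at most $\sup_\zeta\|p(\Phi_1(\zeta),\ldots,\Phi_n(\zeta))\|$. Fix $\zeta\in\Tor^n$ and diagonalize the unitary matrix $W(\zeta)$. If $W(\zeta)\eta=\lambda\eta$ with $\eta\ne0$, then $\Phi_l(\zeta)\eta=z_l\eta$, where $z_l=(\lambda\zeta_l)^{\varepsilon_l}\in\Tor$. Also
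\[
\eta=\lambda Q(\zeta)U\eta=\Big(\sum_lz_l^{\varepsilon_l}Q_l\Big)U\eta.
\]
Multiplying by $\sum_{i\in S}Q_i+\sum_{j\in S^c}z_jQ_j$ shows that $q(\z)=0$. This proves the inequality.

Now let $\eta$ be in the kernel of the matrix defining $q(\z)$. If $|z_i|<1<|z_j|$ for all $i\in S$ and $j\in S^c$, then $\eta=(\sum_lz_l^{\varepsilon_l}Q_l)U\eta$. If the inequalities are reversed, then $U\eta=(\sum_lz_l^{-\varepsilon_l}Q_l)\eta$. In either case the operator in parentheses is a strict contraction, so $\eta=0$.
\end{proof}

For tuples in $\T^n_{1,2}(\clh)$ the polynomial $q$ involves only $z_1$ and $z_2$. The variety is then a cylinder over a plane curve, as in the extension given in \cite{BDHS} of the theorem of Agler and McCarthy \cite{AM}.

\section{Positivity conditions that force a dilation}

Our counterexamples all come from one construction. We restrict the backward shifts of $H^2(\D^n)$ to a finite dimensional space, and then shorten a single vector.

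Let $f=\sum_{\lambda\in\Lambda}f_\lambda\z^\lambda$ be a non-constant polynomial whose set of exponents $\Lambda$ is an antichain for $\le$. Write $\|\cdot\|_2$ for the norm of $H^2(\D^n)$, and let $0<N<\|f\|_2^2$. Choose an integer $R$ with $\Lambda\subseteq[0,R]^n$, and put
\[
\Omega=\{\alpha\in\Z^n\cap[0,R]^n:\alpha\not\ge\lambda\text{ for all }\lambda\in\Lambda\},\qquad \clm=\operatorname{span}\{\z^\alpha:\alpha\in\Omega\}.
\]
Give $\clh=\clm\oplus\mathbb Cf$ the Hilbert space norm
\[
\|x\|_\clh^2=\|x\|_2^2-N|c|^2\qquad(x=g+cf,\ g\in\clm).
\]
Because $\Lambda$ is an antichain, each backward shift $M_{z_l}^*$ maps $\clh$ into $\clm$. Define $T=T(f,N)$ on $\clh$ by letting $T_l^*$ be the restriction of $M_{z_l}^*$. These are commuting nilpotent operators. The constant function $\one$ is a unit vector in $\clm$, and $T^{*\lambda}f=f_\lambda\one$ for $\lambda\in\Lambda$. Hence
\begin{equation}\label{pairing}
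\langle f(T)\one,f\rangle_\clh=\|f\|_2^2,\qquad \|f\|_\clh^2=\|f\|_2^2-N.
\end{equation}

\begin{lemma}\label{renorm}
Let $T=T(f,N)$ and let $S\subseteq[n]$ be non-empty.
\begin{enumerate}
\item[(a)] If $\sum_{\lambda\in\Lambda\cap\Z^S}|f_\lambda|^2\ge N$, then $I$ is $S^c$-positive.
\item[(b)] If $|f_\beta|^2=N$ for some $\beta\in\Lambda\cap\Z^S$, then $T$ splits over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=g+cf=\sum_\alpha x_\alpha\z^\alpha$. The two norms agree on $\clm$, so for every $E\subseteq[n]$,
\begin{equation}\label{forms}
\langle\Delta_E(I)x,x\rangle_\clh=\sum_{\alpha\in\Z^{E^c}}|x_\alpha|^2-N|c|^2.
\end{equation}
Since $x_\lambda=cf_\lambda$ for $\lambda\in\Lambda$, this is non-negative when $E\subseteq S^c$ and the hypothesis of (a) holds.

For (b), let $R_\alpha$ be the positive operator on $\clh$ with quadratic form $|x_\alpha|^2$. Then $C_l(R_\alpha)=R_{\alpha+\e_l}$, and \eqref{forms} gives $\Delta_{[n]}(I)=R_0-R_\beta$. Telescope this difference along an increasing lattice path from $0$ to $\beta$. All steps are in directions from $S$, so we obtain \eqref{defect}, and Lemma \ref{criterion} applies.
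\end{proof}

Part (b) asks for one large coefficient, whereas part (a) allows the mass to be spread over many coefficients. As soon as two variables are available, such a spread-out polynomial can be concentrated on a small part of the torus. Both counterexamples exploit this.

\begin{thm}\label{nodilation}
Let $n\ge3$, and let $\clf$ be a collection of non-empty subsets of $[n]$, any two of which intersect. There is an $n$-tuple $T$ of commuting nilpotent contractions on a finite dimensional space such that
\begin{enumerate}
\item[(a)] every subtuple of length $n-2$ is Brehmer positive,
\item[(b)] $T$ splits over every $S\in\clf$, and
\item[(c)] $T$ has no isometric dilation.
\end{enumerate}
\end{thm}

\begin{proof}
A tuple that splits over $S$ splits over every larger set. So, after adding $[n]$ to $\clf$ and keeping only the minimal members, we may assume that $\clf$ is non-empty and that no member contains another. Let $\clg$ be the collection of two-element subsets of $[n]$ that contain no member of $\clf$, and put $K=|\clf|+|\clg|$. We have $K\ge2$: if $\clf=\{S\}$, then any pair that omits a point of $S$ lies in $\clg$.

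Choose a trigonometric polynomial $\kappa\ge0$ on $\Tor$ with
\[
\int\kappa^2=1,\qquad \int\kappa\le K^{-2}.
\]
A normalized Fej\'er kernel of high order will do. Let $d$ be its degree and put $m=d+1$. Define
\[
f^S=\prod_{l\in S}z_l^m\quad(S\in\clf),\qquad f^S=(z_az_b)^{3m}\kappa(z_a/z_b)\quad(S=\{a<b\}\in\clg),
\]
and let $f$ be the sum of these $K$ polynomials.

Every monomial of $f^S$ involves exactly the variables in $S$. So a monomial of $f^S$ can divide a monomial of $f^{S'}$, with $S\ne S'$, only if $S\subsetneq S'$. By the choice of $\clf$ and $\clg$, this requires $S\in\clg$ and $S'\in\clf$. In that case divisibility fails too, since the non-zero exponents in $f^S$ exceed $m$. As each $f^S$ is homogeneous, the exponents of $f$ form an antichain, and $\|f\|_2^2=K$.

Let $T=T(f,1)$. Each pair either lies in $\clg$ or contains a member of $\clf$. Thus Lemma \ref{renorm} gives (a) and (b). In particular, the $T_l$ are contractions.

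Suppose that $T$ has an isometric dilation. Then there are commuting unitaries $Z$ with $T^\alpha=P_\clh Z^\alpha|_\clh$ for $\alpha\in\Z^n$. Let $\sigma$ be the scalar spectral measure of $Z$ at the vector $\one$. For $\alpha\in\Omega$, the unit vectors $Z^\alpha\one$ and $\z^\alpha\in\clh$ have inner product $\langle\one,T^{*\alpha}\z^\alpha\rangle=1$, so they are equal. Consequently,
\begin{equation}\label{ortho}
\text{the monomials $\z^\alpha$, $\alpha\in\Omega$, are orthonormal in $L^2(\sigma)$.}
\end{equation}

We use this to estimate $\int f^S\overline{f^{S'}}\,d\sigma$ for $S,S'\in\clf\cup\clg$. If $l\in S\cap S'$, then $f^S/z_l$ and $f^{S'}/z_l$ lie in $\clm$. By \eqref{ortho}, the integral is then $1$ if $S=S'$ and $0$ otherwise.

If $S\cap S'=\emptyset$, then at least one of the two sets lies in $\clg$. On $\Tor^n$ the function $|f^Sf^{S'}|$ therefore equals $\kappa(z_a/z_b)$, or a product of two such factors in disjoint pairs of variables. It is a trigonometric polynomial of degree at most $d$ in each variable, with constant term at most $K^{-2}$. Since $\Omega$ contains $\{0,\ldots,d\}^n$, \eqref{ortho} shows that its integral against $\sigma$ is this constant term.

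Altogether, $\|f(Z)\one\|^2=\int|f|^2\,d\sigma\le K+1$. Now \eqref{pairing} gives
\[
K^2=|\langle f(Z)\one,f\rangle|^2\le(K+1)(K-1),
\]
a contradiction. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If (ii) holds, then a tuple satisfying $\clu$ and $\clv$ splits over $S$ and over $S^c$, and Theorem \ref{A} gives (i).

Suppose that (ii) fails. Call $\clu\in\mathfrak F$ \textit{large} if all its members have at least $n-1$ elements, and in that case put $S(\clu)=\{i:\hat\imath\in\clu\}$. This set is non-empty, for otherwise $\clu=\{[n]\}$ and (ii) holds with $\clv=\clu$. Any two sets $S(\clu)$ and $S(\clv)$ intersect, for otherwise (ii) holds with $S=S(\clu)$.

Apply Theorem \ref{nodilation} to the collection of these sets. The resulting tuple satisfies every large condition, by (b). Any other condition has a member $F$ with $|F|\le n-2$, and by (a) it is satisfied with $G_F=I$ and all other summands zero. So (i) fails.
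\end{proof}

\section{Positivity conditions that force the von Neumann inequality}

To violate the scalar inequality, we apply the construction of Section 5 to a polynomial that is almost inner.

\begin{lemma}\label{flat}
Let $n\ge3$. There are a homogeneous polynomial $f$ in $n$ variables, of degree $r\ge1$, and a number $N>0$ with the following properties.
\begin{enumerate}
\item[(a)] $|f|\le1$ on $\Tor^n$, and $1-\|f\|_2^2<N<\|f\|_2^2$.
\item[(b)] $|f_{r\e_n}|^2\ge N$.
\item[(c)] $\sum_{\lambda\in\Z^S}|f_\lambda|^2\ge N$ for every two-element set $S\subseteq[n-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\clg$ be the collection of two-element subsets of $[n-1]$. Put $K=|\clg|$ and $\rho=1/(2K)$. Let $0<\delta<1/10$ be a number to be chosen at the end, and put $N=\rho^2\delta^2/2$.

We need two ingredients in one variable. The first is a trigonometric polynomial $\chi$ with
\[
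0\le\chi\le1,\qquad \int\chi=\delta^2,\qquad \int\chi(1-\chi)\le\delta^3.
\]
A Fej\'er mean, of high order, of the indicator of an arc of measure $\delta^2$ has these properties. Let $d$ be its degree. The second is, for $t\in\{\delta,\rho\}$, a polynomial $\theta_t$ with
\[
\theta_t(0)=t,\qquad 1-\delta^3\le|\theta_t|\le1\ \text{ on }\Tor.
\]
To obtain it, pick $s$ with $\max(t,1-\delta^3)<s<1$, and take a long Taylor polynomial of $s(u+t/s)/(1+ut/s)$. Let $L\ge1$ be an integer that bounds the degrees of $\theta_\delta$ and $\theta_\rho$.

Put $m=Kd+1$ and $r=2nmL$. For $l\in[n]$, let $u_l=(z_1\cdots z_n/z_l^n)^m$, a Laurent monomial of total degree $0$. For $S=\{a<b\}\in\clg$, put $w_S=(z_az_b)^{r/2}$ and $\chi_S=\chi(z_a/z_b)$. To each $X\subseteq\clg$ we attach a function $g_X$ as follows:
\begin{align*}
g_\emptyset&=z_n^r\,\theta_\delta(u_n),\\
g_{\{S\}}&=\delta z_n^r+(1-\delta)\,w_S\,\theta_\rho(u_a)&&(S=\{a<b\}),\\
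g_X&=\delta z_n^r+(1-\delta)\rho\sum_{S\in X}w_S&&(|X|\ge2).
\end{align*}
Each $g_X$ is bounded by $1$ on $\Tor^n$. Since $r/2-(n-1)mL\ge m$, in all three cases
\[
g_X=\delta z_n^r+(1-\delta)\rho\sum_{S\in X}w_S+g_X',
\]
where $g_X'$ is zero or a homogeneous polynomial of degree $r$ divisible by $(z_1\cdots z_n)^m$.

We glue these functions with the weights
\[
\pi_X=\prod_{S\in X}\chi_S\prod_{S\in\clg\setminus X}(1-\chi_S).
\]
They are non-negative on $\Tor^n$, and they satisfy $\sum_X\pi_X=1$ and $\sum_{X\ni S}\pi_X=\chi_S$. Define
\begin{equation}\label{f}
f=\sum_X\pi_Xg_X=\delta z_n^r+(1-\delta)\rho\sum_{S\in\clg}\chi_Sw_S+\sum_X\pi_Xg_X'.
\end{equation}
Each $\pi_X$ is a Laurent polynomial, homogeneous of degree $0$, whose exponents have modulus less than $m$. So the last sum in \eqref{f} is a polynomial divisible by $z_1\cdots z_n$. Likewise, $\chi_Sw_S$ is a polynomial in $z_a,z_b$ divisible by $z_az_b$. Thus $f$ is a homogeneous polynomial of degree $r$, and $|f|\le1$ on $\Tor^n$ by convexity. Its coefficient at $z_n^r$ is $\delta$, which gives (b). The sum in (c) equals
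\[
(1-\delta)^2\rho^2\int\chi^2\ge(1-\delta)^3\rho^2\delta^2\ge N.
\]

It remains to estimate $1-\|f\|_2^2$. On $\Tor^n$ we have the identity
\begin{equation}\label{variance}
1-|f|^2=\sum_X\pi_X(1-|g_X|^2)+\frac12\sum_{X\ne Y}\pi_X\pi_Y|g_X-g_Y|^2.
\end{equation}
We integrate the terms in turn. The term $X=\emptyset$ contributes at most $2\delta^3$. Since $|g_{\{S\}}|\ge1-3\delta$ and $\pi_{\{S\}}\le\chi_S$, the terms with $|X|=1$ contribute at most $6K\delta^3$. For distinct pairs $S$ and $S'$, the corresponding vectors $\e_a-\e_b$ are linearly independent, so $\int\chi_S\chi_{S'}=\delta^4$. As $\sum_{|X|\ge2}\pi_X\le\sum_{S\ne S'}\chi_S\chi_{S'}$, the terms with $|X|\ge2$ contribute at most $K^2\delta^4$. Finally,
\[
\sum_{X\ne Y}\pi_X\pi_Y=1-\prod_{S\in\clg}\big(1-2\chi_S(1-\chi_S)\big)\le2\sum_{S\in\clg}\chi_S(1-\chi_S),
\]
so the last term of \eqref{variance} contributes at most $4K\delta^3$. Hence
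\[
1-\|f\|_2^2\le(2+10K+K^2)\delta^3.
\]
For small $\delta$ this is less than $N=\rho^2\delta^2/2$. Since $N<1/2$, part (a) follows.
\end{proof}

\begin{thm}\label{novN}
For every $n\ge3$ there is an $n$-tuple $T$ of commuting nilpotent contractions on a finite dimensional space such that $\hat T_n$ and all subtuples of length $n-2$ are Brehmer positive, while $\|f(T)\|>\sup_{\D^n}|f|$ for some homogeneous polynomial $f$.
\end{thm}

\begin{proof}
Take $f$ and $N$ from Lemma \ref{flat}. The exponents of a homogeneous polynomial form an antichain, so we may put $T=T(f,N)$. By parts (b) and (c) of that lemma, Lemma \ref{renorm}(a) applies to $S=\{n\}$ and to every two-element set $S$. This gives the stated positivity, and in particular contractivity. With $t=\|f\|_2^2$, we have $t(1-t)\le1-t<N$. So \eqref{pairing} yields
\[
\|f(T)\|^2\ge\frac{t^2}{t-N}>1\ge\sup_{\D^n}|f|^2.\qedhere
\]
\end{proof}

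\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{A} and Example 1 show that (iii) implies (i), and (i) implies (ii). If (iii) fails, then after renumbering the variables, each member of $\cla$ either equals $\hat n$ or has at most $n-2$ elements. The tuple of Theorem \ref{novN} then shows that (ii) fails.
\end{proof}

\NI\textsf{Remark 2:} Three questions are not settled here. Without the purity assumption of Theorem \ref{explicit}, our dilation is obtained as a limit, whereas the construction of \cite{BD}, for the smaller class treated there, is explicit. We do not know whether dilation can be replaced by the scalar von Neumann inequality in Theorem \ref{B} for every $\mathfrak F$. Nor do we know whether the positivity in Theorem \ref{novN} implies the von Neumann inequality up to a constant.

\end{document}
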